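\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\renewcommand{\thesubsection}{\arabic{subsection}}
\newenvironment{proof}{\par\noindent{\bf Proof}: }{\hfill$\square$\vskip 4mm}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{cor}[proposition]{Corollary}
\numberwithin{equation}{subsection}
\newcommand{\zz}{{\bf Z}}
\newcommand{\af}{{\bf A}^1}
\newcommand{\gm}{{\bf G}_m}
\newcommand{\one}{{\bf 1}}
\newcommand{\HZ}{H_{\zz}}
\newcommand{\HB}{H_{\underline{\zz}}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cE}{{\cal E}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\RG}{R\Gamma_{cdh}}
\begin{document}
\begin{center}
{\Large\bf On the zero slice of the equivariant sphere spectrum}\\
\vskip 4mm
\end{center}
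\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\tableofcontents

\subsection{Introduction}

The slice filtration of \cite{Open} is a motivic counterpart of the Postnikov filtration, and the computation of the zeroth stable stem corresponds to the formula $s_0(\one)=\HZ$. Voevodsky \cite{Zero} proved this formula over fields of characteristic zero and Levine \cite{Le} in every characteristic. Bachmann and Hoyois \cite{BH} extended it to Dedekind domains. Finally Bachmann, Elmanto and Morrow \cite{BEM} showed that $s_0(\one)$ commutes with arbitrary base change, which determines it over all quasi-compact quasi-separated schemes. The thick spaces used in \cite{Zero} are defined there in the presence of a finite group $G$, and they give a slice filtration on motivic $G$-spectra. All the results just listed concern the trivial group.

In this paper we determine the zero slice of the sphere for every finite group and every base. Over any field, $s_0(\one)$ is the Bredon motivic cohomology spectrum $\HB$ of Heller, Voineagu and {\O}stv{\ae}r \cite{HVO1,HVO2}, whose spaces are formed from invariant cycles on representations (Theorem \ref{main}). Moreover $s_0(\one)$ commutes with pull-back along every morphism of $G$-schemes, singular and mixed characteristic ones included (Theorem \ref{base}). The base change statement extends to tame Deligne-Mumford stacks. The topological model is the fact that the zero slice of the equivariant sphere is the Eilenberg-MacLane spectrum of the constant Mackey functor \cite{HHR}. The statement over a field has been expected; to our recollection it is mentioned in \cite{HVO3} with a reference to unpublished work. We know of no written proof for a nontrivial group.

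We take as input the theorems for the trivial group and the tom Dieck splitting of Gepner and Heller \cite{GH}. From these we compute the fixed points of $s_0(\one)$ over $\zz$. Base change then becomes a question about the cdh cohomology of quotients, which we answer by Smith theory. Over a field we show that a representation sphere can be cancelled against a quasi-finite support without leaving the effective category. This gives a cycle map from $\HB$ to $s_0(\one)$, and the moving lemmas of Bloch and Suslin, applied to quotient varieties, show that it is an isomorphism.

The order of $G$ need not be invertible. When it is not, our category is built from tame actions, which amounts to imposing invariance under all affine bundles as in \cite{Ho}. We do not treat the weaker localization with respect to $\af$ alone in that case, nor non-\'etale finite group schemes. Finiteness cannot be dropped: Theorem \ref{main} is false for $\gm$ (Proposition \ref{torus}).

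\subsection{Tame actions and Thom spaces}

Fix a finite group $G$. A {\em $G$-scheme} is a quasi-compact separated scheme with an action of $G$ which is covered by invariant affine open subsets. The inertia group $I_x$ of a point $x$ consists of the elements which fix $x$ and act trivially on $k(x)$. A $G$-scheme is {\em tame} if $|I_x|$ is invertible in $k(x)$ for all $x$. Vector bundles are equivariant, and ``locally'' means Zariski locally on the quotient.

Let $\rho={\bf A}^G$ be the regular representation over $\zz$. Let $U\subset\rho$ be the open subscheme where the coordinates are pairwise distinct, and let $A\subset\rho$ be the hyperplane $\sum x_g=1$. The action on $U$ is free and the action on $A$ is tame. A tame affine $G$-scheme has a function of trace $1$, as one checks at the closed orbits. Hence it maps to $A$, and the functor of invariants is exact on its equivariant quasi-coherent sheaves.

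For a $G$-scheme $S$ let $Sm^G/S$ be the category of tame $G$-schemes smooth over $S$, with the equivariant Nisnevich topology \cite{De}. For a vector bundle $E$ on $X$ put $Th_X(E)=E/(E-X)$. For a representation $V$ put $T^V=V/(V-0)$ and let $\Sigma^V$ be the corresponding suspension; $T$ and $\Sigma_T$ refer to the trivial line. Let $SH^G(S)$ be the $\infty$-category of $T^\rho$-spectra of motivic spaces on $Sm^G/S$. We write $\Map$ for mapping spectra and usually omit $\Sigma^\infty$.

If $|G|$ is invertible on $S$, this is the usual category \cite{Ho,GH}. If $S$ is tame, it is the category $SH([S/G])$ of \cite{KR}, since locally every vector bundle is a summand of a multiple of $\rho$. If the action is free, it is $SH(S/G)$. For tame $G$-schemes we use the following parts of the formalism of \cite{Ho,KR}:
\begin{itemize}
\item localization, and in particular invariance under nilpotent thickenings;
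\item base change for $q_*$ when $q$ is finite, and $q_\#\cong q_*$ when $q$ is finite \'etale;
\item continuity of cohomology for cofiltered limits with affine transition maps.
\end{itemize}

In the rest of this section $B$ is $\Spec\zz$ or the spectrum of a field. We need purity in the following local form, cf. \cite{Ho}.

\begin{lemma}\label{purity}
Let $Z\subset X$ be a closed pair of affine objects of $Sm^G/B$ with normal bundle $N$. Then $Z\subset X$ and $Z\subset N$ have a common equivariant \'etale neighborhood. In particular $X/(X-Z)\cong Th_Z(N)$.
\end{lemma}
\begin{proof}
Embed $X$ equivariantly in some $\rho^m$. By exactness of invariants, the normal bundle $\nu$ of $Z$ in $\rho^m$ lifts to a subbundle of $Z\times\rho^m$. The addition map $\nu\to\rho^m$ is \'etale along $Z$. So the affine scheme $X'=X\times_{\rho^m}\nu$ retracts equivariantly onto $Z$ and is \'etale over $X$ along $Z$. Let $J$ be the ideal of $Z$ in $X'$. An equivariant ${\cal O}_Z$-linear section of $J\to J/J^2$ gives a map $X'\to N$ which is \'etale along $Z$. It remains to shrink $X'$ around $Z$.
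\end{proof}

Call a tame $G$-scheme $Z$ {\em uniform} if $Z\to Z/G$ is finite \'etale. Its inertia groups are then locally constant, and every vector bundle on it splits as
\begin{equation}\label{split}
E=E_0\oplus E',
\end{equation}
where $E_0$ is the part fixed by inertia. The bundle $E_0$ descends to $Z/G$ and is therefore locally trivial. A nonzero vector of $E'$ over $z$ has inertia strictly smaller than $I_z$.

For $X$ in $Sm^G/B$, the points with inertia of order $c$ form the subscheme
$$X_c=\coprod_{|I|=c}\Big(X^I-\bigcup_{J\supsetneq I}X^J\Big).$$
It is uniform, and it is smooth over $B$ because $X^I$ lies over $B[1/|I|]$. Let $c(X)$ be the largest order of an inertia group. Then $X_{c(X)}$ is closed, and its normal bundle $\nu$ satisfies $\nu=\nu'$. Induction on $c(X)$ will be our version of the isotropy separation of \cite{GH}.

\subsection{Effective spectra}

\begin{definition}
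For $n\ge0$, an object of $SH^G(S)$ is $n$-effective if it lies in the localizing subcategory generated by the $Th_X(E)$, where $X$ is in $Sm^G/S$ and $E$ has rank everywhere $\ge n$. Effective means $0$-effective.
\end{definition}

For the trivial group this is the usual notion. Over a perfect field, stratification and Lemma \ref{purity} show that one may equally take as generators the $X/(X-Z)$ with $Z$ of codimension $\ge n$. These are the generators of the $n$-thick $G$-spaces of \cite{Zero}.

The zero slice $\one\to s_0(\one)$ is characterized by two properties: its cone is $1$-effective, and $\Map(P,s_0(\one))=0$ for every $1$-effective $P$. All pull-backs preserve the first property. Smooth pull-backs preserve the second as well, because their left adjoints preserve $1$-effective objects.

For a scheme $Q$ without action write $\HZ=s_0(\one_Q)$. We use the following results.
\begin{enumerate}
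\item[(Z1)] $\HZ$ commutes with all pull-backs, and $\Map(\one_Q,\HZ)=\RG(Q,\zz)$ naturally in $Q$ \cite[Th. 1.6, Th. 1.1(6)]{BEM}.
\item[(Z2)] If $Q$ is connected and smooth over $\zz$ then $\Map(\one_Q,\HZ)=\zz$ \cite[Th. B.4]{BH}, \cite{Sp}.
\item[(Z3)] Over a field, $\HZ$ is the motivic Eilenberg-MacLane spectrum \cite{Zero}, \cite[Th. 10.5.1]{Le}. In particular it is oriented, and its cohomology with supports on smooth varieties is given by higher Chow groups of the support.
\end{enumerate}

Let $\cH$ be the zero slice of the sphere in $SH^G(\Spec\zz)$ and let $\cH_S$ be its pull-back to a $G$-scheme $S$. So far we know that $\cH_S=s_0(\one_S)$ when $S$ is smooth over $\zz$. The next lemma compares $s_0(\one)$ with a Borel construction in the style of Totaro and Morel-Voevodsky.

\begin{lemma}\label{borel}
If $P$ is effective then $\Map(P,s_0(\one))\cong\Map(P\wedge U_+,s_0(\one))$. In particular, if $X$ is tame and smooth over $\zz$ and $X/G$ is connected, then $\Map(\one_X,\cH_X)=\zz$, generated by the unit.
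\end{lemma}
\begin{proof}
For tame $X$ the projection $X\times A\to X$ is locally a vector bundle, so $A$ is motivically contractible. Stratify $A\times(\rho-U)$ by the number of distinct coordinates in $\rho$. The strata are tame, smooth over $\zz$ and of positive codimension in $A\times\rho$. By Lemma \ref{purity}, $\rho/U$ is $1$-effective. Hence so is $P\wedge(\rho/U)$, which is the cone of $P\wedge U_+\to P$. For the last assertion apply (Z2) to the connected smooth scheme $(X\times U)/G$.
\end{proof}

\begin{lemma}\label{cancel}
Let $k$ be a field, $V$ a multiple of $\rho$, and $N$ a vector bundle on an object $X$ of $Sm^G/k$. Suppose that $\dim N_x^I\ge\dim V^I$ for every point $x$ and every subgroup $I\subset I_x$. Then $\Sigma^{-V}Th_X(N)$ is effective.
\end{lemma}
\begin{proof}
For a smooth $Y$ mapping to $X$ put $P(Y)=\Sigma^{-V}Th_Y(N)$; the hypothesis passes to $Y$. We use induction on $c(X)$ and may assume that $X$ is affine. Let $Z=X_{c(X)}$, with normal bundle $\nu$, and write $V|_Z=V_0\oplus V'$ as in (\ref{split}). There are cofibration sequences
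\begin{align*}
P(X-Z)&\to P(X)\to\Sigma^{-V}Th_Z(N\oplus\nu),\\
P(\nu-Z)&\to P(Z)\to\Sigma^{-V}Th_Z(N\oplus\nu),\\
P(V'-Z)&\to P(Z)\to\Sigma^{-V}Th_Z(N\oplus V'),
\end{align*}
the first by Lemma \ref{purity} applied to $Z\subset N$. The three terms on the left are effective by induction, so it suffices to treat $\Sigma^{-V}Th_Z(N\oplus V')$. Locally $N_0$ and $V_0$ are trivial, and the rank of $N_0$ is at least that of $V_0$. Thus $V|_Z$ is locally a summand of $N\oplus V'$, and our spectrum is locally the Thom space of a complement.
\end{proof}

\subsection{Fixed points of the zero slice}

Let $X$ be tame and $Q=X/G$. The functor $W\mapsto X\times_QW$ induces $\pi^*:SH(Q)\to SH^G(X)$. It preserves compact objects and $1$-effective objects. Its right adjoint $\pi_*$ therefore commutes with colimits, and whenever $\cH_X=s_0(\one_X)$ the unit extends uniquely to a map
$$\epsilon_X:\HZ\to\pi_*\cH_X.$$
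This section establishes the following.

\begin{proposition}\label{fixed}
If $X$ is tame and of finite type over $\zz$, there is an isomorphism $\HZ\cong\pi_*\cH_X$ compatible with the units.
\end{proposition}

We use two results on the functor $(-)^G:SH^G(Q)\to SH(Q)$, where $G$ acts trivially on $Q$ and $|G|$ is invertible on $Q$. It commutes with base change along quasi-projective morphisms of finite presentation \cite[Cor. 6.34]{GH}. By the tom Dieck splitting \cite[Th. 1.1]{GH} it takes a suspension spectrum to a sum of suspension spectra, so it preserves effective objects.

\begin{lemma}\label{sylow}
Let $X$ be tame and of finite type over $\zz$.
\begin{enumerate}
\item For an invariant subscheme $X'\subset X$ and the immersion $i:X'/G\to X/G$, the map $i^*\pi_*\cH_X\to\pi_*\cH_{X'}$ is an isomorphism.
\item If $X$ is uniform then $\pi_*\cH_X$ is effective.
\end{enumerate}
\end{lemma}
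\begin{proof}
Suppose first that $G$ is an $\ell$-group. We prove both statements for any effective spectrum in place of $\cH_X$. By tameness we may assume, working locally, that either the action is free or $\ell$ is invertible. In the first case $\pi_*$ is an equivalence. In the second, $\pi_*=(-)^G\circ r_*$ for the finite map $r:X\to Q$. Both factors commute with base change, and $X\times_Q(X'/G)$ is a nilpotent thickening of $X'$. This gives (1). If $X$ is uniform then $r_*=r_\#$, so both factors preserve effective objects. This gives (2).

For general $G$ it suffices to argue after localizing at each prime $\ell$, since $\pi_*$ and the effective cover commute with colimits. Let $P$ be a Sylow $\ell$-subgroup and $q:G/P\times X\to X$ the projection. Consider
$$\cH_X\to q_*q^*\cH_X\cong q_\#q^*\cH_X\to\cH_X.$$
For $X=A$ the endomorphism ring of $\cH_X$ is $\zz$ by Lemma \ref{borel}. Pulling back to $G\times A$, where $q$ splits, we see that the composite is the index of $P$. Since $X$ maps locally to $A$, we may assume that $\cH_X$ is an $\ell$-local retract of $q_*q^*\cH_X$.

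Now $SH^G(G/P\times X)=SH^P(X)$ and $\pi_*q_*=\bar q_*\pi^P_*$, where $\pi^P_*$ is the functor for $P$ and $\bar q:X/P\to X/G$ is finite. The functors $q_*$, $\pi^P_*$ and $\bar q_*$ commute with the base change in (1). If $X$ is uniform, then it is uniform for $P$ and $\bar q$ is \'etale, so $\bar q_*\pi^P_*$ preserves effective objects. Both statements therefore hold for $q_*q^*\cH_X$, and they pass to retracts.
\end{proof}

\noindent{\bf Proof of Proposition \ref{fixed}:}
Suppose first that $X$ is uniform and smooth over $\zz$. By Lemma \ref{sylow}(2), $\epsilon_X$ is a map between effective spectra. It can thus be tested on $W_+$ for connected smooth $Q$-schemes $W$. There both sides give $\zz$, generated by the unit, by (Z2) and Lemma \ref{borel}.

Next let $X$ be smooth over $\zz$. The subschemes $X_c/G$ stratify $Q$. By (Z1) and Lemma \ref{sylow}(1), the restriction of $\epsilon_X$ to $X_c/G$ is $\epsilon_{X_c}$. So $\epsilon_X$ is an isomorphism by the first case and localization.

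In general the assertion is that $\one\to\pi_*\cH_X$ has the two properties characterizing the zero slice, and these are local on $Q$. An affine $X$ is a closed subscheme of some $A\times\rho^m$, and we conclude by (Z1) and Lemma \ref{sylow}(1).\hfill$\square$

\subsection{Change of base}

\begin{theorem}\label{base}
For every morphism $f:S'\to S$ of $G$-schemes, the canonical map $f^*s_0(\one_S)\to s_0(\one_{S'})$ is an isomorphism. If $S$ is tame then $\pi_*s_0(\one_S)=\HZ$ in $SH(S/G)$.
\end{theorem}

The proof rests on a cdh version of Floyd's theorem that the quotient of a finite-dimensional acyclic complex by a finite group is acyclic; see \cite[Ch. III]{Br}. Recall that a noetherian scheme of finite dimension has finite cdh cohomological dimension, that henselian valuation rings give enough points of its cdh site, and that $\RG(-,\zz)$ takes cofiltered limits of affine schemes to colimits; see \cite{EHIK}.

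\begin{lemma}\label{finite}
Let $Z$ be finite over a henselian valuation ring $R$. Then $\RG(Z,\zz)$ is the ring of $\zz$-valued functions on the closed fiber, placed in degree zero.
\end{lemma}
\begin{proof}
By continuity we may assume that $R$ has finite rank and that $Z$ is reduced. We use induction on the rank, the case of a field being clear. Choose a nonunit $f$ such that $R[1/f]$ is the field of fractions. Let $R_i$ be the integral closures of $R$ in the residue fields of the generic fiber of $Z$, and put $Z'=\coprod\Spec R_i$. The map $Z'\to Z$ is a limit of finite, finitely presented maps which are isomorphisms where $f\ne0$. By cdh descent, restriction to the locus $f=0$ has the same fiber on $Z$ as on $Z'$. On $Z'$ this fiber vanishes, since $R_i$ and $R_i/\sqrt{(f)}$ are henselian valuation rings. We may therefore replace $R$ by $R/\sqrt{(f)}$, which has smaller rank.
\end{proof}

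\begin{lemma}\label{smith}
Let $X$ be an affine $G$-scheme of finite type over $\zz$ and $X^\circ$ an invariant open subscheme. If $\RG(X,\zz)\to\RG(X^\circ,\zz)$ is an isomorphism, then so is $\RG(X/G,\zz)\to\RG(X^\circ/G,\zz)$.
\end{lemma}
\begin{proof}
For an abelian cdh sheaf ${\cal F}$ on $X/G$, let $\Gamma({\cal F})$ be the fiber of $\RG(X/G,{\cal F})\to\RG(X^\circ/G,{\cal F})$. It is a bounded complex. Let $r:X\to X/G$ be the projection and ${\cal M}=r_*\zz$. By Lemma \ref{finite} the higher direct images of $\zz$ vanish, and each stalk of ${\cal M}$ is the ring of functions on a transitive $G$-set. Thus $\Gamma({\cal M})=0$ and ${\cal M}^G=\zz$. We must show that $\Gamma({\cal M}^G)=0$.

Multiplication by $[G:P]$ on ${\cal M}^G$ factors through ${\cal M}^P$. It is therefore enough to prove that $\Gamma({\cal M}^P)=0$ for all $\ell$-subgroups $P$ and all primes $\ell$. Choose a normal subgroup $P'\subset P$ with quotient $C=\langle\sigma\rangle$ of order $\ell$, and put ${\cal N}={\cal M}^{P'}$. By induction on $|P|$ we have $\Gamma({\cal N})=0$.

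Let ${\cal J}$ be the ideal generated by $(1-\sigma){\cal N}$ in the sheaf of rings ${\cal N}$. A stalk of ${\cal N}$ consists of the functions on a finite $C$-set, and the stalk of ${\cal J}$ consists of those which vanish at the fixed points. So the stalks of ${\cal J}$ are free $\zz[C]$-modules, and $C$ acts trivially on ${\cal N}/{\cal J}$. Put $K=\Gamma({\cal N}/{\cal J})$. Comparing invariants with homotopy invariants gives a map of fibration sequences
$$\begin{array}{ccccc}
\Gamma({\cal J}^C)&\to&\Gamma({\cal N}^C)&\to&K\\
\downarrow&&\downarrow&&\downarrow\\
\Gamma({\cal J})^{hC}&\to&\Gamma({\cal N})^{hC}&\to&K^{hC}
\end{array}$$
in which the left arrow is an isomorphism and $\Gamma({\cal N})^{hC}=0$. Hence $K^{hC}$ is bounded. Since the action on $K$ is trivial,
$$K^{hC}=K\oplus\bigoplus_{i\ge1}(K\otimes^L\zz/\ell)[-2i].$$
Boundedness forces $K\otimes^L\zz/\ell=0$. The right arrow is then an isomorphism too, and $\Gamma({\cal M}^P)=\Gamma({\cal N}^C)=0$.
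\end{proof}

\noindent{\bf Proof of Theorem \ref{base}:}
For the first assertion it suffices to show that $\cH_S=s_0(\one_S)$ for all $S$. The cone of $\one_S\to\cH_S$ is $1$-effective. So we need $\Map(Th_X(E),\cH_X)=0$ in $SH^G(X)$ for every tame affine $X$ and every $E$ of rank everywhere $\ge1$. By continuity we may take $X$ of finite type over $\zz$. Proposition \ref{fixed} for the total space of $E$, together with (Z1), identifies this mapping spectrum with the fiber of
$$\RG(E/G,\zz)\to\RG((E-X)/G,\zz).$$
If we forget the action, $Th_X(E)$ is $1$-effective in $SH(X)$, so $\RG(E,\zz)\cong\RG(E-X,\zz)$ by (Z1). Lemma \ref{smith} now gives the required vanishing.

It follows that $\epsilon_S$ is defined for all tame $S$. It is an isomorphism by Proposition \ref{fixed} and continuity.\hfill$\square$
\vskip 4mm

For a stack, define $n$-effective objects in the category of \cite{KR} by means of Thom spaces on smooth representable stacks over it.

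\begin{cor}
The zero slice of the sphere commutes with pull-back along every representable morphism of quasi-compact quasi-separated tame Deligne-Mumford stacks with separated diagonal.
\end{cor}
\begin{proof}
The question is Nisnevich local on the source and on the target. By \cite[Th. 4.1]{HR}, such a stack has Nisnevich locally a finite \'etale cover by an affine scheme. Taking the associated symmetric group torsor, we may assume that the target is $[S/G]$ with $S$ affine. We may also assume that the source has an affine finite \'etale cover. Its pull-back $S'$ to $S$ is then an algebraic space with such a cover, hence affine, and Theorem \ref{base} applies.
\end{proof}

\subsection{Cycles with quasi-finite support}\label{cycles}

In this section $k$ is a perfect field, $V$ is a multiple of $\rho$ and $d=\dim V$. For $X$ in $Sm^G/k$ and an invariant closed subset $Z$ put
$$\cE(X)=\Map(X_+,\Sigma^V\cH_k),\qquad \cE_Z(X)=\Map(X/(X-Z),\Sigma^V\cH_k).$$
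Let $z_V(X)$ be the group of invariant cycles on $X\times V$ whose components are quasi-finite and dominant over components of $X$. Pull-back of relative cycles makes $z_V$ a presheaf.

\begin{lemma}\label{support}
Let $O\subset X\times V$ be an invariant open subscheme and $Z\subset O$ an invariant closed subset quasi-finite over $X$. Then $\cE_Z(O)$ is concentrated in degree zero. Forgetting the action identifies it with the group of invariant cycles of codimension $d$ on $O$ supported in $Z$.
\end{lemma}
\begin{proof}
Stratify $Z$ by smooth invariant subschemes $Z_i$ with normal bundles $N_i$. Let $z\in Z_i$ and $I\subset I_z$. Since $Z_i^I\to X^I$ is quasi-finite,
$$\dim (N_i)_z^I=\dim_z(X^I\times V^I)-\dim_zZ_i^I\ge\dim V^I.$$
By Lemmas \ref{purity} and \ref{cancel}, the spectrum $\Sigma^{-V}(O/(O-Z))$ is effective. By Lemma \ref{borel} we may then multiply it by $U$ without changing $\cE_Z(O)$. Using (Z3) and the Thom isomorphism we get
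$$\pi_j\cE_Z(O)=H^{2d-j}_{(Z\times U)/G}\big((O\times U)/G,\zz(d)\big).$$
The support has codimension $\ge d$. So this group vanishes for $j\ne0$, and for $j=0$ it is free on the components of codimension $d$. Forgetting the action corresponds to pull-back along the Galois cover $O\times U\to(O\times U)/G$, which identifies cycles on the quotient with invariant cycles.
\end{proof}

Ordinary cycle classes are compatible with pull-backs and external products, so the same holds for this identification. Following Bloch's construction of cycle classes, we obtain a map of presheaves of spectra
$$cl:\ z_V(X)\cong\operatorname*{colim}_Z\cE_Z(X\times V)\to\cE(X\times V)\cong\cE(X),$$
where $Z$ runs through the invariant closed subsets quasi-finite over $X$.

\begin{theorem}\label{level}
The map of pointed spaces $z_V\to\Omega^\infty\cE$ underlying $cl$ induces an isomorphism of suspension spectra in $SH^G(k)$.
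\end{theorem}

A {\em generic orbit} is the generic fiber $Y\to\Spec F$ of $X\to X/G$, for $X$ in $Sm^G/k$ with $X/G$ connected. It is finite \'etale over $F$. Extend presheaves to limits of smooth schemes by continuity. For a presheaf $P$ on $Sm^G/k$, let $P^Y$ be the presheaf $W\mapsto P(Y\times_FW)$ on $Sm/F$.

For an affine equidimensional $F$-scheme $W$ of finite type, let $z^{eq}(W)$ be the simplicial group of cycles on $W\times\Delta^\bullet$ which are quasi-finite and dominant over $\Delta^\bullet_F$. Suslin's theorem says that its inclusion into Bloch's complex $z_0(W,\bullet)$ is a quasi-isomorphism \cite{Su1}, \cite[Th. 18.3]{MVW}. We use two consequences.
\begin{enumerate}
\item[(C1)] If $W'\subset W$ is the zero locus of a function which vanishes on no component, then $z^{eq}(W)/z^{eq}(W')\to z^{eq}(W-W')$ is a quasi-isomorphism. This follows from localization for Bloch's complexes \cite{Bl}.
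\item[(C2)] Let $W$ have dimension $e$ and be a limit of open subschemes of a smooth $k$-variety. Then forgetting supports gives an equivalence
$$\Big|\operatorname*{colim}_Z(\Sigma_T^e\HZ)_Z(W\times\Delta^\bullet)\Big|\to(\Sigma_T^e\HZ)(W),$$
where $Z$ runs through the closed subsets quasi-finite over $\Delta^\bullet_F$. Indeed, by Suslin's theorem we may allow all supports of codimension $\ge e$ in good position. The assertion is then the comparison of the homotopy coniveau and slice towers \cite[Th. 7.1.1, Th. 9.0.3]{Le} for the effective spectrum $\HZ$.
\end{enumerate}

\begin{lemma}\label{field}
For a generic orbit $Y$, the map $|z_V(Y\times\Delta^\bullet)|\to\cE(Y)$ induced by $cl$ is an equivalence.
\end{lemma}
\begin{proof}
Put $M=Y\times V$. For a reduced invariant subscheme $W$, closed in an invariant open subscheme $O\subset M$, let $z(W)$ be the simplicial group of invariant cycles on $W\times\Delta^\bullet$ which are quasi-finite and dominant over $\Delta^\bullet_F$. Lemma \ref{support} gives maps
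$$cl_W:|z(W)|\to|\cE_{W\times\Delta^\bullet}(O\times\Delta^\bullet)|\cong\cE_W(O),$$
compatible with enlarging $W$ and shrinking $O$. We show by induction on $e$ that $cl_W$ is an equivalence for all closed $W\subset M$ of pure dimension $e$. The case $W=M$ is the lemma.

Choose an invariant function $f$ on $M$ which vanishes on no component of $W$. Let $M^\circ$ and $W^\circ$ be the loci $f\ne0$, and let $W'=W-W^\circ$. Then $W'$ is empty or of pure dimension $e-1$. We choose $f$ so that $W^\circ$ is uniform and essentially smooth over $k$, and so that $N_0$ and $V_0$ are trivial on it, where $N$ is its normal bundle in $M^\circ$. The inertia groups of $W^\circ$ act trivially on the tangent bundles of $W^\circ$ and $Y$ over $k$. Hence the natural map $V'\to N'$ is an isomorphism, and
\begin{equation}\label{normal}
V|_{W^\circ}\cong N\oplus{\cal O}^e.
\end{equation}

Pull-back along the \'etale map $W^\circ\to W^\circ/G$ identifies the simplicial groups $z^{eq}(W^\circ/G)$ and $z(W^\circ)$. Under this identification the subgroup $z^{eq}(W/G)/z^{eq}(W'/G)$ corresponds to $z(W)/z(W')$. Indeed, each is spanned by the cycles whose closure is quasi-finite over $\Delta^\bullet_F$, and $W\to W/G$ is finite and surjective. By (C1), $|z(W')|\to|z(W)|\to|z(W^\circ)|$ is a cofibration sequence. It maps to the cofibration sequence $\cE_{W'}(M)\to\cE_W(M)\to\cE_{W^\circ}(M^\circ)$, so it remains to treat $cl_{W^\circ}$.

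By Lemma \ref{purity}, (\ref{normal}) and the second assertion of Theorem \ref{base}, we have
$$\cE_Z(M^\circ\times\Delta^m)\cong(\Sigma^e_T\cH)_Z(W^\circ\times\Delta^m)\cong(\Sigma^e_T\HZ)_{Z/G}(W^\circ/G\times\Delta^m),$$
naturally in $m$ and in the invariant closed subset $Z\subset W^\circ\times\Delta^m$. These isomorphisms turn $cl_{W^\circ}$ into the equivalence (C2) for $W^\circ/G$.
\end{proof}

\begin{lemma}\label{orbit}
For a generic orbit $Y\to\Spec F$, the map $z_V^Y\to\Omega^\infty\cE^Y$ is a motivic equivalence of spaces over $F$.
\end{lemma}
\begin{proof}
In the notation of \cite{MVW}, $z_V^Y=z_{equi}(M,0)^G$ with $M=Y\times V$. This is a presheaf with transfers on $Sm/F$. Let $D$ be the Nisnevich localization of its Suslin complex. We claim that $D$ is $\af$-local.

In characteristic zero this is Voevodsky's theorem that the sheaf associated with a homotopy invariant presheaf with transfers is strictly homotopy invariant \cite{MVW}. In characteristic $p$ the field $F$ may be imperfect, but that theorem still holds for $\zz[1/p]$-modules \cite{Su2}. So $D[1/p]$ is $\af$-local. A Sylow $p$-subgroup $P$ acts freely on $Y$ by tameness, so $M/P\cong{\bf A}^d_{Y/P}$. By transfer, $z_V^Y$ is a $p$-local retract of $z_{equi}(M/P,0)$. Thus $D_{(p)}$ is a retract of the direct image of $\zz_{(p)}(d)[2d]$ along the finite \'etale map $Y/P\to\Spec F$. This complex comes from $k$ and is $\af$-local, which proves the claim.

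If $F'$ is the function field of a smooth $F$-variety, then $Y\times_FF'$ is again a generic orbit. By Lemma \ref{field}, $D\to\cE^Y$ is an equivalence on all such $F'$. The homotopy sheaves of an $\af$-local $S^1$-spectrum over a field inject into their generic stalks \cite{Mo}. Hence $D\cong\cE^Y$, and $z_V^Y\to\Omega^\infty D$ is a motivic equivalence by construction.
\end{proof}

\noindent{\bf Proof of Theorem \ref{level}:}
The functor $P\mapsto P^Y$ preserves colimits, $\af$-homotopies and motivically local objects. It also preserves Nisnevich equivalences. Indeed, for a henselian local $W$, every equivariant Nisnevich cover of $Y\times_FW$ splits over the closed orbit and hence splits. So this functor commutes with motivic localization.

Let $P$ be the motivic localization of the cone of the map of $S^1$-suspension spectra induced by $z_V\to\Omega^\infty\cE$. By Lemma \ref{orbit}, $P^Y=0$ for every generic orbit $Y$. It suffices to show that $P=0$.

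Let $Z$ be smooth and uniform. We prove that $\Map(T^j\wedge Z_+,P)=0$ for all $j\ge0$ by induction on $\dim Z$, and may assume that $Z/G$ is connected. Let $Z^\circ$ be a dense invariant open subscheme. Stratifying its complement in $Z/G$ and using purity, we build $Z/Z^\circ$ from finitely many objects $T^i\wedge Z'_+$ with $Z'$ smooth, uniform and of smaller dimension. So the mapping spectrum does not change when $Z$ is replaced by $Z^\circ$. In the limit it becomes $\Map(T^j,P^Y)=0$.

Finally we show that $P(X)=0$ by induction on $c(X)$. We may assume that $X$ is affine. Let $Z=X_{c(X)}$, with normal bundle $\nu$. By induction $P$ vanishes on $X-Z$ and on $\nu-Z$. Lemma \ref{purity} then gives $P(X)\cong P(\nu)\cong P(Z)=0$.\hfill$\square$

\subsection{Equivariant Eilenberg-MacLane spaces}

Let $k$ be any field. For a representation $V$, let $K(V)$ be the sheaf on $Sm^G/k$ associated with
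$$X\mapsto Cor(X,V)^G/Cor(X,V-0)^G,$$
where $Cor$ denotes finite correspondences. External product with the graph of a map $X\to\rho$ defines maps $T^\rho\wedge K(n\rho)\to K((n+1)\rho)$. The resulting spectrum $\HB$ is the Bredon motivic cohomology spectrum of \cite{HVO2}.

\begin{theorem}\label{main}
For every field $k$ and every finite group $G$, the unit $\one\to\HB$ identifies $\HB$ with $s_0(\one)$ in $SH^G(k)$.
\end{theorem}

Keep the notation of Section \ref{cycles}, and let $z_V^0(X)\subset z_V(X)$ consist of the cycles whose support misses $X\times0$. The following is the argument of Friedlander and Suslin, see \cite[Th. 16.8]{MVW}; for an equivariant version see also \cite{Vn}.

\begin{lemma}\label{fs}
The presheaf $z_V^0$ is $\af$-contractible, and the sheaf associated with the quotient group $z_V/z_V^0$ is $K(V)$. The resulting map $z_V\to K(V)$ is a motivic equivalence.
\end{lemma}
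\begin{proof}
Pull a cycle in $z_V^0(X)$ back along $(x,t,v)\mapsto(x,tv)$. The result lies in $z_V^0(X\times\af)$, vanishes at $t=0$ and equals the given cycle at $t=1$. This contraction is natural and additive, so $z_V\to z_V/z_V^0$ is a quasi-isomorphism on Suslin complexes.

For the second assertion we pass to stalks, so that $X$ is a finite disjoint union of henselian local schemes. An irreducible closed subset of $X\times V$ which is quasi-finite over $X$ and meets $X\times0$ meets a closed fiber, and is therefore finite over $X$. Hence both stalks are freely generated by the orbits of such subsets which dominate a component of $X$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}:}
Both spectra are pulled back from the prime field, one by continuity of finite correspondences and the other by Theorem \ref{base}. So we may assume that $k$ is perfect. We assemble the maps $cl$ into a map of spectra by a construction modeled on Voevodsky's framed correspondences.

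Represent $\cH_k=s_0(\one)$ by an $\Omega$-spectrum of injectively fibrant pointed simplicial sheaves $E_n$, with structure maps $\sigma:T^\rho\wedge E_n\to E_{n+1}$. For $V=n\rho$, let $\Theta_n(X)\subset E_n(X\times V)$ consist of the simplices which equal the base point outside some invariant closed subset $Z$ quasi-finite over $X$. Let $\Theta_n^0(X)$ consist of those for which $Z$ can be chosen disjoint from $X\times0$. By Lemma \ref{support}, passing to connected components gives sectionwise equivalences $\Theta_n\to z_V$ and $\Theta_n^0\to z_V^0$. Consider the maps of pointed presheaves
\begin{equation}\label{zigzag}
K(n\rho)\longleftarrow\Theta_n/\Theta_n^0\longrightarrow E_n,
\end{equation}
where the right one is restriction to $X\times0$. By Lemma \ref{fs}, both $\Theta_n\to\Theta_n/\Theta_n^0$ and the left map are motivic equivalences. The right map is then a model for $cl$, so it induces an isomorphism of suspension spectra by Theorem \ref{level}.

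Given $w:X\to\rho$ and $\theta\in\Theta_n(X)$ with support in $Z$, define a simplex of $E_{n+1}(X\times\rho\times V)$ by
$$(x,w',v)\mapsto\sigma\big((w(x)-w')\wedge\theta(x,v)\big).$$
It is supported on $\Gamma_w\times_XZ$, where $\Gamma_w$ is the graph of $w$. This set is quasi-finite over $X$, and it misses the zero section if $w$ is nowhere zero or $Z$ misses $X\times0$. After sheafification we therefore get structure maps
$$T^\rho\wedge(\Theta_n/\Theta_n^0)\to\Theta_{n+1}/\Theta_{n+1}^0.$$
Setting $w'=0$ and $v=0$ shows that they commute with the right map of (\ref{zigzag}). They commute with the left map because the pull-back of the Thom class along $w(x)-w'$ is the class of $\Gamma_w$.

Thus (\ref{zigzag}) is a diagram of spectra. Every spectrum $(X_n)$ is the homotopy colimit of the $\Sigma^{-n\rho}\Sigma^\infty X_n$, so both arrows are stable equivalences. In level zero they match $1\in\zz=K(0)$ with the unit of $\cH_k$.\hfill$\square$

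\begin{cor}
Let $f:S\to\Spec k$ be any $G$-scheme over a field. Then $s_0(\one_S)=f^*\HB$. For $n\ge0$, the $n$-th slice of any object of $SH^G(S)$ is a module over $f^*\HB$ in the homotopy category.
\end{cor}
\begin{proof}
The first statement combines Theorems \ref{base} and \ref{main}. If $M$ is an $n$-th slice and $C$ is $1$-effective, then $C\wedge M$ is $(n+1)$-effective, so $\Map(C\wedge M,M)=0$. Taking for $C$ the cones of $\one\to s_0(\one)$ and of $\one\to s_0(\one)\wedge s_0(\one)$ gives a unique unital action and its associativity.
\end{proof}

The definitions of $s_0(\one)$ and of $\HB=\operatorname{hocolim}_V\Sigma^{-V}\Sigma^\infty K(V)$, with $V$ running through all representations, also make sense for a torus in the category of \cite{Ho}.

\begin{proposition}\label{torus}
For $G=\gm$ over any field, $s_0(\one)$ and $\HB$ are not isomorphic.
\end{proposition}
\begin{proof}
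The functor $X\mapsto X^G$ preserves products, Nisnevich squares and affine bundles, and takes $T^V$ to $T^{V^G}$. It therefore induces a colimit preserving monoidal functor $\Phi:SH^G(k)\to SH(k)$, given on spaces by restriction to schemes with trivial action. An invariant finite cycle on $V$ over such a scheme is supported in $V^G$. Hence $\Phi\HB=\HZ$ and $[T,\Phi\HB]=0$. We show that $[T,\Phi s_0(\one)]\ne0$.

Let $R$ be the homotopy colimit of the $T^W$ with $W^G=0$. A smooth $X$ without fixed points maps locally to some $W-0$, so $R\wedge X_+=0$. In particular $R$ is idempotent, and purity gives $R\wedge X^G_+\cong R\wedge X_+$ for every smooth $X$. By the universal property of $SH^G(k)$ we get a natural isomorphism $R\wedge\Phi E\cong R\wedge E$, where $\Phi E$ has the trivial action. So $\Phi(u)\ne0$ whenever $R\wedge u\ne0$.

Let $L$ be the standard character. The cofibration sequence
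$$(L-0)_+\wedge\Sigma^{-L}T\to\Sigma^{-L}T\to T$$
and the vanishing of $\Map(T,s_0(\one))$ give a map $u:T\to T^L\wedge s_0(\one)$ which restricts on $L-0$ to a generator of $H^0(k,\zz(0))$. On $L^{m+1}-0$, whose quotient is ${\bf P}^m$, the composite of $u$ with $S^0\to T^W$ is therefore $\pm c_{top}(W)$. This class is nonzero if $W^G=0$ and $m\ge\dim W$. Since $T$ is compact, $R\wedge u\ne0$. Thus $\Phi(u)$ is a nonzero element of $[T,\Phi s_0(\one)]$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BEM} T. Bachmann, E. Elmanto, M. Morrow, $\af$-invariant motivic cohomology of schemes, arXiv:2508.09915.
\bibitem{BH} T. Bachmann, M. Hoyois, {\em Norms in motivic homotopy theory}, Ast\'erisque 425 (2021).
\bibitem{Bl} S. Bloch, The moving lemma for higher Chow groups, J. Algebraic Geom. 3 (1994).
\bibitem{Br} G. Bredon, {\em Introduction to compact transformation groups}, Academic Press, 1972.
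\bibitem{De} P. Deligne, Voevodsky's lectures on motivic cohomology 2000/2001, in {\em Algebraic Topology}, Abel Symp. 4, 2009.
\bibitem{EHIK} E. Elmanto, M. Hoyois, R. Iwasa, S. Kelly, Cdh descent, cdarc descent, and Milnor excision, Math. Ann. 379 (2021).
\bibitem{GH} D. Gepner, J. Heller, The tom Dieck splitting theorem in equivariant motivic homotopy theory, arXiv:1910.11485.
\bibitem{HR} J. Hall, D. Rydh, Addendum to ``\'Etale d\'evissage, descent and pushouts of stacks'', J. Algebra 498 (2018).
\bibitem{HVO1} J. Heller, M. Voineagu, P. A. {\O}stv{\ae}r, Equivariant cycles and cancellation for motivic cohomology, Doc. Math. 20 (2015), 269--332.
\bibitem{HVO2} J. Heller, M. Voineagu, P. A. {\O}stv{\ae}r, Topological comparison theorems for Bredon motivic cohomology, arXiv:1602.07500.
\bibitem{HVO3} J. Heller, M. Voineagu, P. A. {\O}stv{\ae}r, Bredon motivic cohomology of the complex numbers, arXiv:2202.12366.
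\bibitem{HHR} M. Hill, M. Hopkins, D. Ravenel, On the nonexistence of elements of Kervaire invariant one, Ann. of Math. 184 (2016).
\bibitem{Ho} M. Hoyois, The six operations in equivariant motivic homotopy theory, Adv. Math. 305 (2017).
\bibitem{KR} A. Khan, C. Ravi, Generalized cohomology theories for algebraic stacks, arXiv:2106.15001.
\bibitem{Le} M. Levine, The homotopy coniveau tower, J. Topol. 1 (2008).
\bibitem{MVW} C. Mazza, V. Voevodsky, C. Weibel, {\em Lecture notes on motivic cohomology}, Clay Math. Monogr. 2, 2006.
\bibitem{Mo} F. Morel, The stable $\af$-connectivity theorems, K-Theory 35 (2005).
\bibitem{Sp} M. Spitzweck, {\em A commutative ${\bf P}^1$-spectrum representing motivic cohomology over Dedekind domains}, M\'em. Soc. Math. Fr. 157 (2018).
\bibitem{Su1} A. Suslin, Higher Chow groups and etale cohomology, in {\em Cycles, transfers, and motivic homology theories}, Ann. of Math. Stud. 143, 2000.
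\bibitem{Su2} A. Suslin, Motivic complexes over nonperfect fields, Ann. K-Theory 2 (2017).
\bibitem{Open} V. Voevodsky, Open problems in the motivic stable homotopy theory I, in {\em Motives, polylogarithms and Hodge theory}, Int. Press, 2002.
\bibitem{Zero} V. Voevodsky, On the zero slice of the sphere spectrum, Proc. Steklov Inst. Math. 246 (2004), 93--102.
\bibitem{Vn} M. Voineagu, About Bredon motivic cohomology of a field, arXiv:1808.07680.
\end{thebibliography}
\end{document}
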